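\documentclass[11pt]{elsart}

\usepackage{amssymb,amsmath}
\journal{Physica A}

\begin{document}
\begin{frontmatter}
\title{Segregation and lamination in migrating ripples \\with polydisperse granular mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sorting of a granular mixture by a train of migrating ripples is studied in a two-phase model which keeps the full memory of the bed. The ripple shape is prescribed, with arbitrary amplitude, and the number of species is arbitrary. An entropy is found, and every initial bed is proved to converge exponentially to a unique graded state, which is given explicitly. Two species segregate if and only if their capture rates on the lee slope differ. For binary mixtures, convergence is proved for every smooth, strictly increasing capture law. \\ The sedimentary structures of climbing ripples are also solved. The composition of the ripples has a kink at the critical angle of climbing. When no sand crosses the troughs, slowly climbing ripples become pure in the most easily captured species, following a power law, however small the difference between species.
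\end{abstract}
\end{frontmatter}

\section{Introduction}

A sand ripple moves by recycling its own grains. They are eroded on the stoss slope, deposited on the lee slope, buried, and eroded again. When the sand is a mixture, each cycle sorts material which has already been sorted, and the outcome is recorded in the strata \cite{bagnold,hunter}.

Caps and Vandewalle \cite{caps} have studied this process with binary mixtures under water. They found that any size difference produces a phase segregation, while a difference in repose angle does not. Large grains gather on the lee slopes and near the crests, and small grains at the bottom of the stoss slopes. They also obtained sub-critical and super-critical lamination by changing the flow speed. Their account of the segregation is qualitative. Later experiments in oscillating flows have shown that segregation extends into the volume of the bed \cite{rousseaux}.

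Several theoretical approaches exist. Linear stability analyses describe sorting over beds of infinitesimal amplitude \cite{foti,colombini}. Finite ripples of two species have been simulated with discrete \cite{anderson,makse} and continuous \cite{manukyan} models. Steady segregation profiles along a single slope are known analytically for binary mixtures \cite{bdg,bmdg}. Closest to the present work, Blom and co-workers have coupled lee sorting to stoss erosion for river dunes of given geometry. They derive equilibrium profiles from an assumed lee sorting function \cite{blom06} and compute the evolution numerically \cite{blom08}. To our knowledge, it has not been proved that repeated recycling leads to a unique state, and no exact law relates this state to the angle of climbing.

In the present paper, both questions are solved for a model with any number of species. The results are theorems about this model; no experiment or simulation is reported. The model is defined in the next Section. In Section 3, it is reduced to a delay equation, for which an entropy is constructed. Phase segregation is treated in Section 4 and sedimentary structures in Section 5. Our findings and their limits are summarized in Section 6.

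\section{Model setup}

The bed is periodic, with length $L$, as in an annular channel. Its surface is
\begin{equation}
\eta(x,t)=h(\xi)+at,\qquad \xi=x-ct ,
\end{equation}
where $c>0$ is the rate of migration and $a\geq0$ the rate of deposition. The angle of climbing is given by $\tan\alpha=a/c$. The profile $h$ is continuous and piecewise $C^1$, with $\min h=0$, and $h'$ vanishes at finitely many points at most. It has $M$ crests. If $a=0$, the ripples may all be different. If $a>0$, they have a common shape, of height $H$ and wavelength $\lambda$, but their compositions may differ.

The sand contains $N$ species. As in \cite{bcre,bdg}, the static bed is covered by a mobile load. Species $i$ has a mobile volume $n_i$ per unit area, and all mobile grains travel at a speed $u>c$. Net deposition comes from a uniform fallout of suspended sand, with volume fractions $s_i>0$. The load gains sand at the rate $a-\partial_t\eta=ch'$, so that
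\begin{equation}
\partial_t n_i+u\,\partial_x n_i=c\,h'(\xi)\,g_i ,
\end{equation}
where $g$ is the composition of the exchanged sand. We set $Q_i=(u-c)n_i/c$. The total load is stationary in the frame of the ripples. Along a parcel of load, which moves with $d\xi/dt=u-c$, we thus have
\begin{equation}
\sum_iQ_i=w\equiv b+h(\xi),\qquad \frac{dQ}{dw}=g. \label{parcel}
\end{equation}
The constant $b\geq0$ measures the flux through the lowest trough. We call $w$ the {\it level}, and we choose the unit of length such that $\max w=1$. If $a=0$ and $M>1$, we assume $b>0$, so that the ripples communicate.

Three rules close the model.

(i) On a stoss slope ($h'>0$), the load takes the fresh fallout first and then the exposed bed, without selection. Thus $g=s$ where $ch'\leq a$. Elsewhere $ch'g=as+(ch'-a)\phi$, where $\phi$ is the composition of the exposed bed.

(ii) On a lee slope ($h'<0$), nothing is picked up. The fallout stays where it lands, and the bed captures sand of composition $g=f$ from the load.

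(iii) Buried grains do not move.

Two capture laws are considered. In {\it law A}, the number $N$ is arbitrary, and each species is captured in proportion to its load:
\begin{equation}
f_i=\frac{k_iQ_i}{K},\qquad K=\sum_lk_lQ_l,\qquad k_i>0. \label{lawA}
\end{equation}
Only the ratios of the constants $k_i$ matter. For grains settling out of a well-mixed layer, $k_i$ is proportional to the settling velocity and increases with size. For kinetic sieving in avalanches, the order is reversed. The trapping rates used in \cite{manukyan} also have a constant ratio.

In {\it law B}, $N=2$ and $f_2=\Phi(Q_2/w,w)$. Here $\Phi(p,w)$ is any $C^1$ function on $[0,1]^2$ with $\Phi(0,w)=0$, $\Phi(1,w)=1$ and $\partial_p\Phi>0$. The selectivity may then depend on both composition and height.

One should note that the hydrodynamics enters only through $h$, $c$, $u$, $a$, $b$, $s$ and the capture law. The initial compositions of the bed and the load are arbitrary.

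\section{Ripple migration}

\subsection{Capture along a lee slope}

Let $\mathcal Z$ be the simplex of compositions. For $Z\in\mathcal Z$, let $Q(Z,w)$ be the solution of $dQ/dw=f$ on $0<w\leq1$ with $Q(Z,1)=Z$. We write $f(Z,w)$ for the corresponding captured composition. Since $\sum_iQ_i=w$,
\begin{equation}
Q(Z,w)=\int_0^wf(Z,w')\,dw'. \label{slices}
\end{equation}
A load can therefore be seen as a stack of {\it slices}, the slice $dw$ having composition $f(Z,w)$. For $w\geq w_0>0$, the differential equation has a Lipschitz right-hand side. Hence $Z\mapsto Q(Z,w)$ is a bi-Lipschitz map onto the loads of total $w$, and $Z\mapsto f(Z,w)$ is Lipschitz, with constants depending only on $w_0$.

For law A, the solution is Rayleigh's law of distillation \cite{rayleigh}:
\begin{equation}
Q_i(Z,w)=Z_i\,e^{k_i\sigma},\qquad\sum_iZ_i\,e^{k_i\sigma}=w. \label{ray}
\end{equation}
The second equation defines $\sigma(Z,w)\leq0$, which increases with $w$.

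\subsection{Recycling}

Let $W_j$ be the level of crest $j$. The parcel crossing this crest at time $t$ carries a load $Q(Z_j(t),W_j)$, which defines its label $Z_j(t)$. The label does not change as the parcel descends the lee slope. We now follow each slice to the next crest that it crosses.

Consider first $a=0$. A slice whose level $w$ lies below the next trough stays in the load and reaches crest $j+1$. Any other slice is deposited at level $w$. It is uncovered at the same level, at the upstream end of the connected component of $\{b+h>w\}$ which contains crest $j$. It is then carried to the first crest of this component. In both cases the level is conserved, and the crests higher than $w$ are permuted.

Consider now $a>0$, and let $\zeta(\xi)=h(\xi)-\xi\tan\alpha$. The surface passes through a fixed point $(x,z)$ when $\zeta(\xi)=z-x\tan\alpha$. Sand buried at some $\xi$ is therefore uncovered at the nearest upstream point with the same $\zeta$, if there is one. Let $\zeta_{\rm m}$ be the minimum of $\zeta$ on the stoss slope of a ripple, crest included. Along the following lee slope, $\zeta$ decreases to a value below $\zeta_{\rm m}$. Upstream of the ripple, $\zeta\geq\zeta_{\rm m}$, because $\zeta(\xi-\lambda)=\zeta(\xi)+\lambda\tan\alpha$.

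We define $\rho\in(0,1]$ by requiring $\zeta=\zeta_{\rm m}$ at the level $b+\rho H$ of the lee slope. Thus $\rho$ is the {\it preserved fraction} of this slope. The slices with $w<b$ pass to the next ripple. Those in $S=(b,b+\rho H)$ are buried for good. Those with $w>b+\rho H$ are uncovered on the stoss slope of the same ripple. Indeed, a layer $|d\zeta|$ laid on the lee slope contains an amount $dw$ of captured sand, and a later parcel picks up this whole layer. Everything else picked up on the stoss slope is fallout. Its amount is $H-(1-\rho)H=\rho H$.

Both cases lead to the same equation. We set $\rho=0$ and $S=\emptyset$ when $a=0$, and we write $R_j=(0,W_j)\setminus S$. Once the initial material has been reworked, which takes a finite time,
\begin{equation}
\int_0^{W_j}f\big(Z_j(t),w\big)\,dw=\int_{R_j}f\big(Z_\pi(t-T),w\big)\,dw+\rho H s. \label{delay}
\end{equation}
Here $\pi=\pi(j,w)$ is the crest from which the slice comes, and $T=T(j,w)>0$ is its travel time. For almost every $w\notin S$, the map $\pi(\cdot,w)$ is a permutation of the crests higher than $w$. All travel times are smaller than some $\bar T$. A slice which returns to the same crest, and which is uncovered at a distance $\Delta$ upstream of its point of deposition, has $T=\Delta/c+\Delta/(u-c)$.

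Short delays occur only near the crests, on a set of levels whose measure vanishes with the delay. On short time intervals of fixed length, Eq.~(\ref{delay}) is therefore a contraction for bounded measurable functions $Z_j$. The same holds during the initial stage, where part of the right-hand side is given by the data. Every initial state thus has a unique evolution.

\subsection{Entropy}

Equation (\ref{delay}) is nonlinear and, for $N\geq3$, does not preserve any obvious order. The key to its study is a measure of the distance between slices. Below, $C$ denotes constants which do not depend on time.

\medskip\noindent{\bf Lemma.} {\it For laws A and B, there are functions $\mu(Z)\in\mathbb R^N$ and $B_w(Z',Z)\geq0$, with $B_w(Z,Z)=0$, such that}
\begin{equation}
\begin{split}
&B_w(Z',Y)-B_w(Z,Y)-B_w(Z',Z)\\
&\qquad=\big[f(Z',w)-f(Z,w)\big]\cdot\big[\mu(Z)-\mu(Y)\big].
\end{split}\label{three}
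\end{equation}
{\it Moreover,}
\begin{align}
B_w(Z',Z)&\geq C^{-1}|Z'-Z|^2&&\text{for }w\geq w_0>0,\label{low}\\
B_w(Z',Z)&\leq G(w)\,|Z'-Z|^2&&\text{for }Z\in\mathcal K.\label{up}
\end{align}
{\it Here $C$ depends on $w_0$, the set $\mathcal K$ is any compact subset of the interior of $\mathcal Z$, and $G$ is an integrable function depending on $\mathcal K$.}

\medskip\noindent{\it Proof.} For law A, primes refer to the label $Z'$. We take $\mu_i=(\ln Z_i)/k_i$ and
\begin{equation}
B_w(Z',Z)=\sum_i\frac{f'_i}{k_i}\ln\frac{Q'_i}{Q_i}=\frac{w}{K'}\sum_ip'_i\ln\frac{p'_i}{p_i},\qquad p=\frac Qw. \label{B}
\end{equation}
The left-hand side of (\ref{three}) equals $\sum_i(f'_i-f_i)\,k_i^{-1}\ln[Q_i(Z,w)/Q_i(Y,w)]$. By (\ref{ray}),
\[
\frac1{k_i}\ln\frac{Q_i(Z,w)}{Q_i(Y,w)}=\mu_i(Z)-\mu_i(Y)+\sigma(Z,w)-\sigma(Y,w).
\]
The terms in $\sigma$ drop out, since $\sum_i(f'_i-f_i)=0$. This gives (\ref{three}). The calculation also holds when some species are absent from both $Z$ and $Z'$; they are simply omitted.

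The factor $w/K'$ lies between $1/k_{\max}$ and $1/k_{\min}$. The last sum in (\ref{B}) is a relative entropy, and is at least $\frac12|p'-p|_1^2$ by Pinsker's inequality. The bi-Lipschitz property then gives (\ref{low}).

For (\ref{up}), let $\kappa=k_{\max}/k_{\min}$. Equation (\ref{ray}) gives $\sigma\geq(\ln w)/k_{\min}$, hence $p_i\geq Z_iw^\kappa$ and $B_w\leq C(1+|\ln w|)$. This suffices unless $Z'$ is close to $Z$. In that case, $\varepsilon=\max_i|\ln(Z'_i/Z_i)|\leq C|Z'-Z|$. Equation (\ref{ray}) gives $|\sigma'-\sigma|\leq\varepsilon/k_{\min}$, so that $|\ln(p'_i/p_i)|\leq(1+\kappa)\varepsilon$. The relative entropy is then at most $\sum_ip_i(p'_i/p_i-1)^2\leq C\varepsilon^2$.

For law B, we identify $Z$ with $Z_2$ and take
\[
\mu=(0,Z),\qquad B_w(Z',Z)=\int_Z^{Z'}(y-Z)\,\partial_yf_2(y,w)\,dy .
\]
Identity (\ref{three}) follows by subtracting the integrals. Let $0<m\leq\partial_p\Phi\leq m'$. Differentiating the equation for $Q_2$ with respect to $Z$ gives
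\[
\partial_Zf_2=\frac{\partial_p\Phi}{w}\exp\Big(-\int_w^1\partial_p\Phi\,\frac{dw'}{w'}\Big).
\]
This lies between $m\,w^{m'-1}$ and $m'w^{m-1}$, which proves both bounds. \hfill$\Box$

\medskip
Taking $Z'=Y$ in (\ref{three}) gives the useful relation
\begin{equation}
\big[f(Z,w)-f(Y,w)\big]\cdot\big[\mu(Z)-\mu(Y)\big]=B_w(Z,Y)+B_w(Y,Z). \label{sym}
\end{equation}
The essential point is that $\mu$ does not depend on $w$. All the slices which meet at a crest can then be compared at once.

Let $Z^*$ be an interior composition such that
\begin{equation}
\int_Sf(Z^*,w)\,dw=\rho Hs. \label{steady}
\end{equation}
This condition is empty when $a=0$. We define the entropy of the sand being recycled as
\begin{equation}
\mathcal E(t)=\sum_j\int_{R_j}dw\int_{t-T}^tB_w\big(Z_\pi(t'),Z^*\big)\,dt'. \label{E}
\end{equation}
It is finite and absolutely continuous by (\ref{up}).

\medskip\noindent{\bf Proposition.} {\it Along any solution of (\ref{delay}), $d\mathcal E/dt=-\mathcal D\leq0$ almost everywhere, where}
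\begin{equation}
\begin{split}
\mathcal D={}&\sum_j\int_{R_j}B_w\big(Z_\pi(t-T),Z_j(t)\big)\,dw\\
&+\sum_j\int_S\big[B_w(Z_j(t),Z^*)+B_w(Z^*,Z_j(t))\big]\,dw .
\end{split}\label{D}
\end{equation}

\noindent{\it Proof.} Write $Z'=Z_\pi(t-T)$ and $Z_j=Z_j(t)$. Since $\pi(\cdot,w)$ is a permutation,
\[
-\frac{d\mathcal E}{dt}=\sum_j\int_{R_j}\big[B_w(Z',Z^*)-B_w(Z_j,Z^*)\big]\,dw .
\]
By (\ref{delay}), a species absent from $Z_j$ is absent from $Z'$ for almost every $w$, so (\ref{three}) applies. It produces the first line of (\ref{D}), together with
\[
\sum_j\big[\mu(Z_j)-\mu(Z^*)\big]\cdot\int_{R_j}\big[f(Z',w)-f(Z_j,w)\big]\,dw .
\]
By (\ref{delay}) and (\ref{steady}), the last integral equals $\int_S[f(Z_j,w)-f(Z^*,w)]\,dw$. Relation (\ref{sym}) then gives the second line. \hfill$\Box$

\medskip
Identity (\ref{three}) is the three-point identity of Bregman divergences \cite{bregman}. Related entropies are standard for linear renewal equations \cite{mmp}, and convergence to a constant is classical for scalar delay equations with a conservation law \cite{cooke}. The new element is that selective capture has this structure for any number of species.

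\section{Phase segregation}

In this Section, $a=0$. The volumes of the species contained in the load and in the bed above the lowest trough are conserved. Divided by $c$, they form the vector
\begin{equation}
I=\sum_j\int_0^{W_j}dw\int_{t-T}^tf\big(Z_\pi(t'),w\big)\,dt'. \label{inv}
\end{equation}
We discard absent species, so that all $I_i>0$. For a constant label $Z$, this inventory becomes
\[
I(Z)=\int_0^1A(w)f(Z,w)\,dw,\qquad A(w)=\sum_jT(j,w).
\]
Adding the travel times around each cycle gives $A=L/(u-c)$ for $w<b$. For $w>b$, it gives $A=u\Delta(w)/[c(u-c)]$, where $\Delta(w)$ is the total length of $\{b+h>w\}$.

\medskip\noindent{\bf Theorem 1.} {\it Let $a=0$, with law A or B. There is a unique $Z^*$ such that $I(Z^*)=I$. For any initial bed and load with inventory $I$, there are $C,\nu>0$ such that}
\begin{equation}
\sum_j\int_t^{t+\bar T}|Z_j(t')-Z^*|^2\,dt'\leq Ce^{-\nu t}. \label{conv}
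\end{equation}
{\it The reworked bed thus converges in the mean to the composition $f(Z^*,w)$. This composition depends on height only and is the same in all ripples.}

\medskip\noindent{\it Proof. Existence and uniqueness.} For law B, $I_2(Z)$ increases continuously from $0$ to $\int A\,dw=I_1+I_2$, which gives existence.

For law A, define $V(y,w)$ for $y\in\mathbb R^N$ by $\sum_i\exp(y_i-k_iV)=w$. The terms of this sum form a solution of the type (\ref{ray}), and $\partial V/\partial y_i=f_i/k_i$. The function
\[
P(y)=\int_0^1A(w)V(y,w)\,dw-\sum_i\frac{I_iy_i}{k_i}
\]
is unchanged when a multiple of $(k_1,\ldots,k_N)$ is added to $y$, because $\sum_iI_i=\int A\,dw$. We may therefore impose $\max_iy_i/k_i=0$. Then $V\geq0$, since $w\leq1$, and so $P\geq\sum_iI_i|y_i|/k_i$. Hence $P$ has a minimum, at which $\nabla P=0$ reads $I(Z^*)=I$.

Any solution is interior, since all $I_i>0$. Integrating (\ref{sym}) against $A$ and using (\ref{low}) shows that two solutions coincide.

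\smallskip\noindent{\it Small dissipation implies a nearly constant label.} Let $J=[t-2\bar T,t]$. We claim that there is a $\bar Z\in\mathcal Z$, depending on $t$, such that
\begin{equation}
\sum_j\int_J|Z_j-\bar Z|^2\,dt'\leq C\int_J\mathcal D\,dt'. \label{poinc}
\end{equation}
Just below crest $j$, we have $\pi=j$, and $T$ is proportional to the width of the ripple. On a suitable closed interval of such levels, $T$ is $C^1$ and strictly monotone, with range $[T_1,T_2]$ and $T_1>0$. By (\ref{low}),
\[
\mathcal D(t')\geq C^{-1}\int_{T_1}^{T_2}|Z_j(t')-Z_j(t'-T)|^2\,dT .
\]
Let $U$ be a time interval of length $\ell=(T_2-T_1)/2$. There is an interval $U'$ of the same length such that $t'-t''\in[T_1,T_2]$ for all $t'\in U$ and $t''\in U'$. If $Y$ is the mean of $Z_j$ over $U'$, Jensen's inequality gives $\int_U|Z_j-Y|^2\leq C\int_U\mathcal D$.

We cover $J$ by a fixed number of such intervals $U\subset J$, each overlapping the next by at least $\ell/2$. On the overlaps, we see that successive constants $Y$ differ in square by at most $C\int_J\mathcal D$. Hence there is one constant $\bar Z_j$ with $\int_J|Z_j-\bar Z_j|^2\leq C\int_J\mathcal D$.

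If $M>1$, the levels $b/2<w<b$ give $\mathcal D(t')\geq C^{-1}|Z_j(t')-Z_{j-1}(t'-T)|^2$, where $T$ is the transit time between the two crests. Integrating over $[t-\bar T,t]$ gives $|\bar Z_j-\bar Z_{j-1}|^2\leq C\int_J\mathcal D$. This proves (\ref{poinc}).

\smallskip\noindent{\it The constant stays in the interior.} Since $\mathcal E\geq0$, the function $\mathcal D$ is integrable, and $\int_J\mathcal D\to0$ as $t\to\infty$. Splitting (\ref{inv}) at any small level $w_0$ and using (\ref{poinc}), we get
\[
|I(\bar Z)-I|\leq Cw_0+C(w_0)\Big(\int_J\mathcal D\Big)^{1/2}.
\]
Hence $I(\bar Z)\to I$. Now $I_i(Z)$ is continuous on $\mathcal Z$ and vanishes when $Z_i=0$. For large $t$, the constant $\bar Z$ therefore stays in a compact subset of the interior.

\smallskip\noindent{\it Decay.} We apply (\ref{three}) to the triple $(Z',Z,Y)=(Z_\pi(t'),Z^*,\bar Z)$ and integrate as in (\ref{E}). The right-hand side gives $[I-I(Z^*)]\cdot[\mu(Z^*)-\mu(\bar Z)]=0$. So $\mathcal E(t)$ is at most the same integral with $Z^*$ replaced by $\bar Z$. By (\ref{up}), (\ref{poinc}) and the Proposition,
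\[
\mathcal E(t)\leq C\int_J\mathcal D\,dt'=C\big[\mathcal E(t-2\bar T)-\mathcal E(t)\big]
\]
for large $t$. Thus $\mathcal E(t)\leq\frac{C}{1+C}\,\mathcal E(t-2\bar T)$, and $\mathcal E$ decays exponentially.

Finally, (\ref{low}) on the levels used above gives $\int_{t-T_1}^t|Z_j-Z^*|^2\leq C\mathcal E(t)$ for each $j$, which implies (\ref{conv}). The statement about the bed follows, since $f$ is bounded and is Lipschitz away from $w=0$. \hfill$\Box$

\medskip
For law A, the final pattern is read from (\ref{lawA}) and (\ref{ray}):
\begin{equation}
\frac{f_l}{f_i}=\frac{k_lZ^*_l}{k_iZ^*_i}\,e^{(k_l-k_i)\sigma(Z^*,w)}. \label{ratio}
\end{equation}
This ratio is uniform if $k_l=k_i$, and increases strictly with height if $k_l>k_i$. Two species therefore segregate if and only if their capture rates differ, whatever the other species and the ripple shape. With capture by settling, any size difference puts the large grains near the crests and the small ones near the troughs, as seen in \cite{caps}.

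As an example, take one triangular ripple with $b=0$, $N=2$ and $r=k_2/k_1>1$. Then $Q=(Z_1^*X,Z_2^*X^r)$ with $0<X\leq1$. The weight $A$ is proportional to $1-w$, so that the mean fraction of species 2 is
\begin{equation}
\bar\phi_2=2\int_0^1Q_2\,dw=(Z_2^*)^2+\frac{2Z_2^*(1-Z_2^*)}{r+1}. \label{tri}
\end{equation}
Neither the slopes nor the rate of migration appear in this formula. The repose angle can thus act only by changing $r$, which it does not do when capture is set by settling. Near the foot of the ripple, $f_2\propto w^{r-1}$; power laws of this kind are known for the filling of silos \cite{bdg}.

For quartz grains of 340 and 200 $\mu$m in water, the settling law of \cite{ferguson} gives $r\approx2$. For an equal-volume mixture, (\ref{tri}) gives $Z_2^*=\sqrt{5/2}-1$. The fraction of large grains then rises from $0$ at the foot to about $0.74$ at the crest.

Theorem 1 also implies that lee capture alone cannot maintain a contrast between the two slopes at equal height. A lasting contrast arises if the stoss slope carries a thin skin of grains in exchange with the load. Let this skin capture grains at a rate $D>0$, with a composition $f^{\rm s}$ given by (\ref{lawA}) with constants $k_i^{\rm s}$. Let it release them without selection. Since the skin stores no volume, its composition $F$ obeys $(D+ch')F=Df^{\rm s}+ch'\phi$. The net exchange is still $ch'\phi$, so Theorem 1 is unchanged.

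In the final state, $\phi=f$, and $Q$ is the same on both slopes at a given height. Therefore
\begin{equation}
F-f=\frac{D}{D+ch'}\,(f^{\rm s}-f).
\end{equation}
For a binary mixture, the lee surface is richer in species 2 than the stoss surface, at every height, if and only if $k_2/k_1>k_2^{\rm s}/k_1^{\rm s}$. This turns the picture proposed in \cite{caps}, where large grains are dragged over the stoss slope and stopped on the lee slope, into a precise criterion.

\section{Sedimentation}

We now take $a>0$. The geometry of climbing ripples is classical \cite{hunter,allen,rubin}. For a triangular ripple with stoss angle $\beta$ and lee angle $\theta$, the definition of Section 3 gives
\begin{equation}
\rho=\min\left\{1,\ \frac{\tan\alpha\,(\cot\beta+\cot\theta)}{1+\tan\alpha\cot\theta}\right\}. \label{rho}
\end{equation}
Thus $\rho<1$ for sub-critical climbing ($\alpha<\beta$), and $\rho=1$ for critical and super-critical climbing ($\alpha\geq\beta$). The following theorem holds for any ripple shape.

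\medskip\noindent{\bf Theorem 2.} {\it Let $a>0$, with law A or B. Equation (\ref{steady}) has a unique solution $Z^*$, and (\ref{conv}) holds for every initial bed and load. For law A, the limiting load is}
\begin{equation}
Q_i^*(w)=\rho H\,\frac{s_i\,e^{k_i\tau}}{1-e^{-k_i\delta}},\qquad\sum_i\frac{s_i}{e^{k_i\delta}-1}=\frac{b}{\rho H}. \label{sol}
\end{equation}
{\it The second equation fixes $\delta>0$, with $\delta=\infty$ if $b=0$. The function $\tau(w)$ is fixed by $\sum_iQ^*_i=w$.}

\medskip\noindent{\it Proof.} For law B, the second component of the left-hand side of (\ref{steady}) increases continuously from $0$ to $\rho H$. An interior solution therefore exists.

For law A, the sum defining $\delta$ decreases from $\infty$ to $0$, so $\delta$ is well defined. The function (\ref{sol}) has the form (\ref{ray}). Its total is $b$ at $\tau=-\delta$ and $b+\rho H$ at $\tau=0$. Between these two values, $Q_i^*$ increases by $\rho Hs_i$, which is (\ref{steady}). For both laws, uniqueness follows by integrating (\ref{sym}) over $S$.

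Applying (\ref{low}) to the upper half of $S$ gives $\mathcal D\geq C^{-1}\sum_j|Z_j-Z^*|^2$. With (\ref{up}), this yields
\[
\mathcal E(t)\leq C\int_{t-\bar T}^t\mathcal D\,dt'=C\big[\mathcal E(t-\bar T)-\mathcal E(t)\big].
\]
Hence $\mathcal E$ decays exponentially. So does $\int_t^\infty\mathcal D\,dt'\leq\mathcal E(t)$, and (\ref{conv}) follows. \hfill$\Box$

\medskip
We describe the consequences for law A when no sand crosses the troughs ($b=0$, $H=1$). Then
\begin{equation}
Q^*_i=\rho\,s_i\,e^{k_i\tau},\qquad\sum_is_i\,e^{k_i\tau}=\frac w\rho, \label{b0}
\end{equation}
and $Z^*=Q^*(1)$ is the composition of the load at the crest.

(i) {\it The critical angle is marked by a kink in composition.} For $\rho=1$, we have $Z^*=s$, whatever the value of $\alpha$. Expanding (\ref{b0}) near $\rho=1$, with $\bar k=\sum_is_ik_i$, gives
\begin{equation}
Z_i^*-s_i=s_i\Big(\frac{k_i}{\bar k}-1\Big)(1-\rho)+O\big((1-\rho)^2\big).
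\end{equation}
By (\ref{rho}), $1-\rho$ vanishes linearly as $\alpha$ rises to $\beta$. The quantity $Z^*-s$ is therefore an order parameter for the transition between the two lamination patterns.

(ii) {\it Slowly climbing ripples purify themselves.} Suppose that $k_N>k_i$ for all $i<N$. As $\alpha\to0$, we have $\rho\leq\lambda\tan\alpha\to0$, and the term $i=N$ dominates the sum in (\ref{b0}) at $w=1$. Hence
\begin{equation}
Z^*_i\sim s_i\,s_N^{-k_i/k_N}\,\rho^{\,1-k_i/k_N},\qquad i<N. \label{pure}
\end{equation}
Likewise, $f_N\to1$ at every fixed height $w>0$, and the share of fallout in the lee deposit tends to zero. The ripple ends up made of species $N$ alone, however rare this species is in the supply and however small its advantage. The reason is that only the lowest slices are lost, and these are depleted in species $N$.

One should note that the limits $t\to\infty$ and $\alpha\to0$ do not commute, since the inventory is conserved at $\alpha=0$. A flux through the troughs limits the purification. At fixed $b>0$, Eq.~(\ref{sol}) shows that $Q_i^*(b)$ tends to $b\,(s_i/k_i)/\sum_l(s_l/k_l)$ as $\rho\to0$.

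(iii) {\it Truncation does not change the shape of the grading.} By (\ref{b0}), the captured composition depends on height only through $w/\rho$. The captured sand preserved in $0<w<\rho$ is thus a rescaled copy of the whole profile of a super-critical ripple. It is not merely the fine lower part of that profile. For a triangular ripple, the actual stratum is this copy diluted by a uniform share $\tan\alpha/(\tan\alpha+\tan\theta)$ of fallout.

For a binary mixture, eliminating $\tau$ from (\ref{b0}) gives
\begin{equation}
\rho^{\,r-1}=\Big(\frac{Z_1^*}{s_1}\Big)^{r}\,\frac{s_2}{Z_2^*}. \label{test}
\end{equation}
Once $r$ is known, this relation between lamination and segregation has no adjustable parameter. The sub-critical structure of \cite{caps} has $\alpha=19^\circ$ and $\beta=27^\circ$. Equation (\ref{rho}) gives $\rho\approx0.8$ for any lee angle between $28^\circ$ and $33^\circ$. With $r=2$ and an equal-volume supply, (\ref{test}) predicts $Z_2^*\approx0.54$ in steady migration. This value rises to $0.80$ for $\rho=0.1$, and to $0.93$ for $\rho=0.01$.

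The direction of segregation is thus independent of the angle of climbing. This is consistent with its independence of the rotation speed in \cite{caps}. Its strength, which was not measured there, is predicted to depend on this angle.

\section{Summary}

We have solved a model for the sorting of a granular mixture by migrating ripples of finite amplitude. An entropy has been constructed for any number of species with constant capture ratios, and for binary mixtures with a general increasing capture law. Every initial bed has been proved to converge exponentially to a unique state. For constant capture ratios, this state is explicit, and segregation occurs exactly when the capture rates differ. The angle of climbing has been shown to control the strength of segregation. When no sand crosses the troughs, there is a kink at the critical angle and complete purification at vanishing angle.

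The ripple shape, the angle of climbing and the capture rates are inputs of the theory. The initial growth of the ripples, their spiral arrangement and the effect of sorting on their shape are not described. The quantitative predictions, in particular Eqs.~(\ref{pure}) and (\ref{test}), remain to be tested in a steady flow.

\begin{thebibliography}{99}
\bibitem{bagnold} R.A. Bagnold, {\it The Physics of Blown Sand and Desert Dunes} (Methuen, London, 1941).
\bibitem{hunter} R.E. Hunter, Sedimentology 24 (1977) 361.
\bibitem{caps} H. Caps, N. Vandewalle, Patterns in hydraulic ripples with binary granular mixtures, arXiv:cond-mat/0112089.
\bibitem{rousseaux} G. Rousseaux, H. Caps, J.-E. Wesfreid, Granular size segregation in underwater sand ripples, arXiv:cond-mat/0403682.
\bibitem{foti} E. Foti, P. Blondeaux, Coastal Eng. 25 (1995) 237.
\bibitem{colombini} M. Colombini, C. Carbonari, J. Fluid Mech. 885 (2020) A46.
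\bibitem{anderson} R.S. Anderson, K.L. Bunas, Nature 365 (1993) 740.
\bibitem{makse} H.A. Makse, Eur. Phys. J. E 1 (2000) 127.
\bibitem{manukyan} E. Manukyan, L. Prigozhin, Formation of aeolian ripples and sand sorting, arXiv:0807.4284.
\bibitem{bdg} T. Boutreux, P.-G. de Gennes, J. Phys. I France 6 (1996) 1295.
\bibitem{bmdg} T. Boutreux, H.A. Makse, P.-G. de Gennes, Surface flows of granular mixtures: III. Canonical model, arXiv:cond-mat/9809421.
\bibitem{blom06} A. Blom, G. Parker, J.S. Ribberink, H.J. de Vriend, J. Geophys. Res. 111 (2006), doi:10.1029/2004JF000175.
\bibitem{blom08} A. Blom, J.S. Ribberink, G. Parker, J. Geophys. Res. 113 (2008), doi:10.1029/2006JF000618.
\bibitem{bcre} J.-P. Bouchaud, M.E. Cates, J. Ravi Prakash, S.F. Edwards, J. Phys. I France 4 (1994) 1383.
\bibitem{rayleigh} Lord Rayleigh, Phil. Mag. 4 (1902) 521.
\bibitem{bregman} L.M. Bregman, USSR Comput. Math. Math. Phys. 7 (1967) 200.
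\bibitem{mmp} P. Michel, S. Mischler, B. Perthame, J. Math. Pures Appl. 84 (2005) 1235.
\bibitem{cooke} K.L. Cooke, J.A. Yorke, Math. Biosci. 16 (1973) 75.
\bibitem{ferguson} R.I. Ferguson, M. Church, J. Sediment. Res. 74 (2004) 933.
\bibitem{allen} J.R.L. Allen, Sedimentology 14 (1970) 5.
\bibitem{rubin} D.M. Rubin, R.E. Hunter, Sedimentology 29 (1982) 121.
\end{thebibliography}

\end{document}
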